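# Nonsingular multi-wave and breather solutions and the classification of lumps for the Boiti–Leon–Manna–Pempinelli equation with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the variable-coefficient Boiti–Leon–Manna–Pempinelli equation for a class of coefficients containing two arbitrary functions of time. The equation fails the Painlevé test, yet it has nonsingular multi-wave, breather wave and lump solutions of every order, given by positive Gram determinants. The main result classifies its lumps. Every lump has a tau function of degree $n(n+1)$ and is either a travelling wave or a member of one explicit family. The members of this family split into $n(n+1)/2$ fundamental lumps whose distances grow like $|t|^{1/3}$. In particular, lumps with different asymptotic velocities never coexist in such a solution.

## 1 Introduction

Solitons, breathers and lumps are basic exact solutions of nonlinear evolution equations. For the integrable Kadomtsev–Petviashvili I (KP-I) equation, known results include anomalous scattering [1], lump chains [2] and the patterns of higher-order lumps [3–5]. Its decaying travelling waves are known to have tau functions of degree $n(n+1)$ [6]. For a non-integrable equation one usually substitutes a fixed ansatz, such as a positive quadratic function [7], and this does not show what other solutions exist. We address that question for the equation

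$$a(t)u_{xt}+b(t)u_{yt}+c(t)u_{xy}+k(t)u_{yy}+3(u_xu_y)_x+u_{xxxy}=0. \tag{1}$$

Its bilinear form and a Bäcklund transformation were given in [8]. Liu and Xiong [9] found a three-wave family, a breather family and lumps with quadratic tau functions. All seven of their plotted examples have real poles, although their Appendix C contains nonsingular quadratic lumps. Their multi-wave and breather solutions require

$$b(t)=\beta a(t),\qquad k(t)=\beta c(t)+\delta \tag{2}$$

with real constants $\beta,\delta$. We assume (2) throughout, with $\delta\neq0$ and arbitrary smooth functions $a(t)\ne0$ and $c(t)$. Taking $y-\int c/a\,dt$ and $\int dt/a$ as the new $y$ and $t$ reduces Eq. (1) to

$$u_{xt}+Mu_y+3(u_xu_y)_x+u_{xxxy}=0,\qquad M=\beta\partial_t+\delta\partial_y. \tag{3}$$

With $u=2w_x$ and $w=\ln\xi$, the bilinear form $(D_x^3D_y+D_xD_t+\beta D_yD_t+\delta D_y^2)\xi\cdot\xi=0$ reads

$$w_{xxxy}+6w_{xx}w_{xy}+w_{xt}+Mw_y=0. \tag{4}$$

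Eq. (4) is a reduction of the Jimbo–Miwa equation [10]. Dorizzi et al. [11] showed that the latter is only conditionally integrable, when it is taken together with the KP equation. Our construction uses this idea, Gram determinants [12], and the choice of a local coordinate at a critical point of the reduction, as in [13]. The main new point is a converse: *a lump that is not a travelling wave is forced to satisfy a KP-I equation*. This leads to a complete list of such lumps. The proof uses pole dynamics in the spirit of [14, 15]. We know of no earlier classification of lumps of arbitrary degree for Eq. (1).

Sections 2 and 3 construct the multi-wave and breather wave solutions. Section 4 constructs and classifies the lumps, and Section 5 concludes. The lemmas needed for the classification are proved in Appendices A–C.

## 2 Multi-wave solutions

Fix a real number $\lambda$ and a purely imaginary number $\epsilon\neq0$. Put $\gamma=3/(2\epsilon^2)$ and

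$$\Omega(\kappa)=\kappa x+\epsilon\kappa^2y-\epsilon(3\kappa^4+\lambda\kappa^2)t,\qquad F(\kappa)=3\beta\epsilon\kappa^4+2\kappa^3+\epsilon(\beta\lambda-\delta)\kappa^2+\lambda\kappa. \tag{5}$$

**Theorem 1.** *Let $\Phi=(\Phi_1,\dots,\Phi_n)^T$ have linearly independent entries, each a finite linear combination of $e^{\Omega(\kappa)}$ and its $\kappa$-derivatives at points with $\operatorname{Re}\kappa>0$. Suppose that $F(\partial_x)\Phi=J\Phi$ for a constant matrix $J$. Let $H\ge0$ be a constant Hermitian matrix with $JH+HJ^*=0$. Then*

$$\xi=\det\Big(H+\int_{-\infty}^x\Phi\Phi^*\,dx\Big) \tag{6}$$

*is positive on $\mathbb R^3$, and $w=\ln\xi$ satisfies both Eq. (4) and*

$$w_{xxxx}+6w_{xx}^2-2Mw_x+2\gamma w_{yy}+2\lambda w_{xx}=0. \tag{7}$$

*Proof.* The integral is a positive definite Gram matrix, so $\xi>0$.

We use the following result [12]. Suppose that $\partial_{t_r}\Phi=\partial_{t_1}^r\Phi$ and $\partial_{t_r}\Psi=(-1)^{r-1}\partial_{t_1}^r\Psi$, and that both vectors decay exponentially as $t_1\to-\infty$. Then $\det(H+\int_{-\infty}^{t_1}\Phi\Psi^T)$ is a tau function of the KP hierarchy. Its logarithm therefore satisfies [10]

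$$w_{1111}+6w_{11}^2-4w_{13}+3w_{22}=0,\qquad w_{1112}+6w_{11}w_{12}+2w_{23}-3w_{14}=0.$$

Take $t_1=x$, $t_2=\epsilon(y-\lambda t)$ and $t_4=-3\epsilon t$, and add $\kappa^3t_3$ to $\Omega$, with $t_3$ real. Then $\Psi=\bar\Phi$ satisfies the required equations.

The real vector field $2\partial_{t_3}+\lambda\partial_x-M$ acts on $\Phi$ as $F(\partial_x)$. It therefore sends the matrix $\mathsf G$ in (6) to $J\mathsf G+\mathsf GJ^*$, and sends $w$ to the constant $2\operatorname{Re}\operatorname{tr}J$. Hence $2\partial_{t_3}$ may be replaced by $M-\lambda\partial_x$ in the two equations above. Since $\partial_y=\epsilon\partial_{t_2}$ and $\partial_t=-\lambda\partial_y-3\epsilon\partial_{t_4}$, they become (7) and (4). ∎

The curve $\operatorname{Re}F(\kappa)=0$ has unbounded branches in the right half-plane. Choose distinct points $\kappa_j$ on them and put $\Omega_j=\Omega(\kappa_j)+\text{const}$. Taking $H=I$ gives the nonsingular $n$-wave solution

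$$u=2\partial_x\ln\det\Big(\delta_{ij}+\frac{e^{\Omega_i+\bar\Omega_j}}{\kappa_i+\bar\kappa_j}\Big)_{i,j=1}^n. \tag{8}$$

For example, if $\beta=0$, $\delta=1$, $\lambda=-1$ and $\epsilon=i\sqrt3$, the admissible points form the hyperbola branch $2(\operatorname{Re}\kappa)^2=6(\operatorname{Im}\kappa)^2-2\sqrt3\operatorname{Im}\kappa+1$, $\operatorname{Re}\kappa>0$.

## 3 Breather wave solutions

For non-real $\mu$ define

$$h(\mu)=\frac{\delta\mu}{1+\beta\mu},\qquad z_\mu=x+\mu y-\mu h(\mu)t,\qquad \Lambda=1+\beta(2\mu+\bar\mu)\neq0. \tag{9}$$

If $\operatorname{Re}\mu\neq0$, the equation $h(p)=\gamma p^2+\lambda$ holds at $p=\mu,\bar\mu$ for the real constants

$$\gamma=\frac{\delta}{(\mu+\bar\mu)|1+\beta\mu|^2},\qquad \lambda=h(\mu)-\gamma\mu^2. \tag{10}$$

Assume $\delta\operatorname{Re}\mu<0$, so that $\gamma<0$. Choose $\epsilon$ with $\epsilon^2=3/(2\gamma)$ such that $\kappa_0=\mu/(2\epsilon)$ has positive real part. With $p=2\epsilon\kappa$ we have

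$$F'(\kappa)=(1+\beta p)(\gamma p^2+\lambda)-\delta p=\gamma(p-\mu)(p-\bar\mu)\big(1+\beta(p+\mu+\bar\mu)\big). \tag{11}$$

Thus $\kappa_0$ is a simple critical point of $F$. Fix a local solution $\kappa(\zeta)=\kappa_0+\kappa_1\zeta+\cdots$ of $F(\kappa)=F(\kappa_0)+\zeta^2$.

Let $\zeta_1^2,\dots,\zeta_n^2$ be small, distinct and nonzero, and let the constants $\varrho_j^\pm$ be nonzero. Theorem 1 applies, with $H=0$ and diagonal $J$, to

$$\Phi_j=\varrho_j^+e^{\Omega(\kappa(\zeta_j))}+\varrho_j^-e^{\Omega(\kappa(-\zeta_j))}. \tag{12}$$

This gives nonsingular $n$-breather solutions, which are lump chains in the sense of [2].

For $n=1$, write $\kappa_\pm=\kappa(\pm\zeta_1)$ and $\Delta=\Omega(\kappa_+)-\Omega(\kappa_-)+\text{const}$. Up to an exponential factor,

$$\xi=\cosh(\operatorname{Re}\Delta)+\frac{2\sqrt{\operatorname{Re}\kappa_+\operatorname{Re}\kappa_-}}{|\kappa_++\bar\kappa_-|}\cos(\operatorname{Im}\Delta),$$

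and the coefficient of the cosine is less than one. Block-diagonal choices of $J$ and $H$ combine breathers with the waves (8) and with the lumps below.

## 4 Lump solutions

By a *lump* we mean a solution $u=2(\ln\xi)_x$ of Eq. (3), on some time interval, with the following properties:

- $\xi$ is a positive polynomial in $(x,y)$ of fixed positive degree, with coefficients smooth in $t$;
- its terms of highest degree form a definite form.

We normalize $\xi$ to be monic in $x$.

Keep the notation of Section 3. For $\omega\in\mathbb C^n$, let $\Phi_j$ be the coefficient of $\zeta^{2j-1}$ in $\exp\big(\Omega(\kappa(\zeta))+\sum_{l=1}^n\omega_l\zeta^{2l-1}\big)$. Put

$$\xi_n=\text{const}\cdot e^{-2n\operatorname{Re}\Omega(\kappa_0)}\det\Big(\int_{-\infty}^x\Phi_i\bar\Phi_j\,dx\Big)_{i,j=1}^n,\qquad m=\frac{n(n+1)}2. \tag{13}$$

Define $S_r$ by $\exp\sum_{r\text{ odd}}A_r\zeta^r=\sum S_r\zeta^r$, and let $\mathcal S_n(A_1,A_3,\dots)=\det(S_{2i-j})_{i,j=1}^n$. This is the Schur polynomial of the partition $(n,n-1,\dots,1)$. Finally, put

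$$B=-\frac{3|1+\beta\mu|^2\operatorname{Re}\mu}{\delta(\operatorname{Im}\mu)^2}>0,\qquad \chi=-\frac{2(\mu-\bar\mu)}{\Lambda}. \tag{14}$$

**Theorem 2.** *Let $\delta\operatorname{Re}\mu<0$. Then $\xi_n$ defines a lump for all real $t$, and its top-degree part is $|z_\mu|^{2m}$. The polynomial $\mathcal S_n(Z,\chi,0,\dots)$ has $m$ simple roots $Z_*$. For each of them there is a curve $z_\mu=Z_*t^{1/3}+o(|t|^{1/3})$ about which $u$ converges locally uniformly, as $t\to\pm\infty$, to the fundamental lump $2\partial_x\ln(|z_\mu|^2+B)$. In particular, $u$ is not a travelling wave if $n\ge2$.*

**Theorem 3 (classification).** *For every lump, $\xi$ is a polynomial in $(x,y,t)$ with top-degree part $|z_\mu|^{n(n+1)}$, for a unique $\mu$ with $\operatorname{Im}\mu>0$ and a unique $n\ge1$. Exactly one of the following holds.*

1. *$\xi$ depends only on $z_\mu$ and $\bar z_\mu$, so that $u$ is a travelling wave.*
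2. *$\delta\operatorname{Re}\mu<0$, $n\ge2$, and $\xi=\xi_n$ for exactly one $\omega\in\mathbb C^n$.*

*Proof of Theorem 2.* With $\Phi_0=0$ we have $F(\partial_x)\Phi_j=F(\kappa_0)\Phi_j+\Phi_{j-1}$. So Theorem 1 applies with $H=0$, and the exponential factor in (13) does not affect (4) or (7).

Write the exponent defining $\Phi_j$ as $\Omega(\kappa_0)+A(\zeta)$, where $A=\sum_{r\ge1}A_r\zeta^r$. Each $A_r$ is affine in $(x,y,t)$. Since

$$\Omega'(\kappa)=x+py-p(\gamma p^2+\lambda)t,$$

we have $A_1=\kappa_1z_\mu+\omega_1$. Apart from the exponential factor, the entries in (13) are the coefficients of $\zeta^{2i-1}\bar\eta^{2j-1}$ in

$$\frac{e^{A(\zeta)+\overline{A(\eta)}}}{\kappa(\zeta)+\overline{\kappa(\eta)}}.$$

Deleting the even part of $A$ amounts to unitriangular row and column operations. The Cauchy–Binet formula then gives

$$\xi_n=\sum_{I,I'}K_{II'}\,\mathcal S_I\,\overline{\mathcal S_{I'}}, \tag{15}$$

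where the $K_{II'}$ are constants and the $\mathcal S_I$ are the maximal minors of $(S_{2i-j})_{i\le n,\ j\le2n}$.

Give $A_r$ the weight $r$. Then $\mathcal S_n$ has weight $m$, and all other minors have smaller weight. The coefficient of $|\mathcal S_n|^2$ in (15) is nonzero, being a multiple of the Gram determinant on $(-\infty,0)$ of the first $n$ Taylor coefficients of $e^{\kappa(\zeta)x}$.

For odd $j\le2n-1$, the staircase partition has border strips of length $j$, and all of them have the same height. By the Murnaghan–Nakayama rule [16],

$$\frac{\partial\mathcal S_n}{\partial A_j}(1,0,0,\dots)\neq0\qquad(j=1,3,\dots,2n-1). \tag{16}$$

In particular $\mathcal S_n$ contains $A_1^m$, so $\xi_n$ has the stated top-degree part.

On the line $z_\mu=\bar z_\mu=0$ we have $\Omega'=-\gamma t(p-\mu)(p-\bar\mu)(p+\mu+\bar\mu)$. By (11),

$$\frac{d\Omega}{d\zeta}=-2\zeta t\,\frac{p+\mu+\bar\mu}{1+\beta(p+\mu+\bar\mu)}.$$

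The coefficient of $t$ in $A_3$ on this line is therefore $-4\epsilon\kappa_1/(3\Lambda^2)$. This equals $\chi\kappa_1^3$, because $\kappa_1^{-2}=\epsilon\gamma(\mu-\bar\mu)\Lambda$. Thus, with $z_\mu=t^{1/3}Z$, the leading part of (15) as $t\to+\infty$ is a multiple of $|\mathcal S_n(Z,\chi,0,\dots)|^2$.

For $n\ge2$ this is not a monomial, by (16). Lemmas 3(c) and 4(c) then show that the roots are simple. Lemma 5 gives the convergence to fundamental lumps. For $t\to-\infty$, apply the same argument to $\xi_n(-x,-y,-t)$. ∎

*Proof of Theorem 3.* Proposition 7 and Lemma 8 give the top-degree part. If alternative 1 fails, Proposition 7 also shows that $n\ge2$, that $\delta\operatorname{Re}\mu<0$, and that Eq. (7) holds with the constants (10).

Give $z_\mu,\bar z_\mu,t$ the weights $1,3,3$, and let $j=2l-1$. By (15) and (16), $\partial\xi_n/\partial\omega_l$ has weight $4m-j$, and its coefficient of $z_\mu^{m-j}\bar z_\mu^m$ is a nonzero constant independent of $\omega$. The derivative $\partial\xi_n/\partial\bar\omega_l$ has weight at most $4m-3j$.

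Suppose $\xi\ne\xi_n$. By Lemma 9, the difference has weight $4m-j$ with $j=2l-1\le2n-1$, and it contains the monomial $z_\mu^{m-j}\bar z_\mu^m$. A change of $\omega_l$ removes this monomial without raising the weight. By Lemma 9 again, the weight then drops. After at most $n$ steps we reach $\xi=\xi_n$. The same triangular dependence shows that $\omega$ is unique. ∎

As an illustration, take $a=k=1$, $b=c=0$, $\mu=-1+i$ and $n=2$. With $X=x-y$ and $Y=y+2t$, one such lump is

$$\begin{aligned}\xi={}&(3X^2Y-Y^3+5Y+12t)^2+(X^3-3XY^2)^2\\&+25X^4+60X^2Y^2+27Y^4-125X^2+450Y^2+1875.\end{aligned}$$

In the variables $(X,Y,t)$, Eq. (4) reads $(D_X^3D_Y+D_XD_t)\xi\cdot\xi=(D_X^4-D_X^2-D_Y^2)\xi\cdot\xi$, and both sides vanish. At each fixed time $\xi$ is the known Boussinesq polynomial $h_{24t,0}$ of [1, 17]. For large $|t|$ it consists of three lumps near the points $(X+iY)^3=-12it$. For general $n$, the pattern is that of the Yablonskii–Vorob'ev roots, as for KP-I [3].

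## 5 Conclusion

Under condition (2) with $\delta\ne0$, Eq. (1) has nonsingular multi-wave, breather wave and lump solutions of every order. Every lump has degree $n(n+1)$ and a single asymptotic velocity. The lumps that change shape are exactly the solutions (13) with $n\ge2$, and they scatter anomalously although the equation is not integrable. We have not enumerated the travelling lumps of alternative 1, and we have not treated coefficients outside the class (2).

## Appendix A. The poles of a lump

Throughout the appendices $\xi$ is a lump. The left side of Eq. (4) is independent of $x$ and tends to zero as $x\to\infty$, so Eq. (4) holds.

Note that $Mz_\mu=h(\mu)$. The three coefficients of $(1+\beta\mu)z_\mu$ form a basis of the quadratic polynomials in $\mu$. Hence three distinct forms $z_\mu$ are linearly independent, and so are $z_\mu$, $\partial_\mu z_\mu$, $z_\nu$ for $\nu\ne\mu$.

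We shall use two elementary facts.

**(F1)** If $(c_4D_z^4+c_2D_z^2)P\cdot P=0$ for a nonzero polynomial $P$, with $(c_4,c_2)\ne0$, then $\deg_zP\le1$. This follows from $D_z^2z^d\cdot z^d=-2dz^{2d-2}$ and $D_z^4z^d\cdot z^d=12d(d-1)z^{2d-4}$.

**(F2)** Let $\vartheta$ be a monic polynomial in $z$, analytic near $\ell=0$, that solves $(D_z^4+c_0D_zD_\ell)\vartheta\cdot\vartheta=0$ with $c_0\neq0$. The equation determines all $\ell$-derivatives of $\ln\vartheta$, so $\vartheta$ is determined by $\vartheta(z,0)$. The same holds for solutions of the linearized equation of lower degree in $z$. The second identity in (F1) shows that $\vartheta$ has no repeated factor. If $\vartheta(z,0)=z^d$, then by scaling $\vartheta$ is homogeneous for the weights $1,3$. Its roots are then simple for $\ell\ne0$.

**Lemma 1.** *$\xi$ is a polynomial in $(x,y,t)$ with top-degree part $\prod z_\mu^{m_\mu}$. The product is over a finite set of non-real numbers closed under conjugation, which we call the* directions *of $\xi$.*

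*Proof.* Expand $w=\sum_{d\ge0}w_d$, where $w_0$ is the logarithm of the leading form and $w_d$ is homogeneous of degree $-d$ in $(x,y)$. Let $L=\partial_x+\beta\partial_y$. A homogeneous function of degree at most zero that is smooth off the origin and killed by $L$ is constant.

Eq. (4) gives $L\partial_tw_0=0$, so $\partial_tw_0=0$ by the normalization. It also expresses $L\partial_tw_d$ through $w_{d-1}$, $w_{d-3}$ and products of derivatives of $w_i,w_j$ with $i+j=d-3$. By induction, $w_d$ is a polynomial in $t$ of degree at most $d$. So $\xi$ is a polynomial whose total degree equals its degree in $(x,y)$.

Its top-degree part $\hat\xi$ satisfies $(\partial_x\partial_t+\partial_yM)\ln\hat\xi=0$. At a root $x=-\psi(y,t)$, with $p=\psi_y$, this gives $\psi_t+pM\psi=0$ and $Mp=0$. The first relation means that $\psi_t=-ph(p)$ and $M\psi=h(p)$. The second then gives $h'(p)p_y=0$. Hence $p$ is constant, and it is non-real by definiteness. ∎

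Write $\xi=\prod_j(x+\psi_j)$. Each $p_j=\partial_y\psi_j$ is not identically zero, since no direction is zero. A root of multiplicity $d$ produces the pole $6p\,d(d-1)(x+\psi)^{-4}$ in Eq. (4), so $\xi$ is square-free. For a root $\psi=\psi_i$ put

$$p=\psi_y,\qquad g=M\psi,\qquad q=\psi_t+pg,\qquad d_j=\psi_j-\psi,\qquad G=g+6\sum_{j\ne i}d_j^{-2}. \tag{A1}$$

**Lemma 2.** *We have*

$$q=6\sum_{j\ne i}(p+p_j)d_j^{-2}, \tag{A2}$$

$$g_y=12\sum_{j\ne i}(p+p_j)d_j^{-3}, \tag{A3}$$

$$p_yG_t=p_tG_y. \tag{A4}$$

*Proof.* Let $s=x+\psi$, and write

$$u=\frac2s+u_0+v_0s+\tfrac12v_1s^2+\tfrac13v_2s^3+\tfrac14v_3s^4+\cdots.$$

Here $u_0=2\sum d_j^{-1}$, $v_0=-2\sum d_j^{-2}$ and $v_1=4\sum d_j^{-3}$, so $G=g-3v_0$. Use the variables $(s,y,t)$, with a prime for $\partial_y$. Put $v=u_s$ and $\mathcal T=\partial_t+pM+g\partial_y$. Eq. (3) becomes

$$p(v_{ss}+3v^2)_s+v_{ss}'+3(vu')_s+qv_s+\mathcal Tv+g'v+Mu'=0.$$

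The coefficients of $s^{-3}$ and $s^{-2}$ give

$$6pv_0+3u_0'+q=0,\qquad G'=6pv_1. \tag{A5}$$

These are (A2) and (A3). Using the first relation, the coefficients of $s^0$ and $s^1$ give

$$6pv_3=3v_0v_0'+g'v_0+\mathcal Tv_0+Mu_0',$$

$$6pv_1^2+3v_3'+3v_0v_1'+6v_0'v_1+\mathcal Tv_1+g'v_1+Mv_0'=0.$$

Since $Mp=g'$ and $Mq=\mathcal Tg$, (A5) turns the first of these into

$$3v_3=-3v_0v_1-Mv_0-\frac{\mathcal TG}{6p}.$$

The second then becomes $2g'v_1+\mathcal Tv_1-(\mathcal TG/6p)'=0$. Substitute $v_1=G'/6p$ and use $[\mathcal T,\partial_y]=-p'M-g'\partial_y$. The left side reduces to $(p'G_t-p_tG')/6p^2$. ∎

Relation (A4) is the compatibility condition at the last resonance. It is not an identity, so Eq. (3) fails the Painlevé test.

For an irreducible factor $f$ of $\xi$, the functions $p$ and $G$ are rational on the surface $f=0$. Let $\Gamma_f\subset\mathbb C^2$ be the Zariski closure of the image of $(p,G)$. By (A4), *$\Gamma_f$ is an irreducible curve or a point*.

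Now let $t\to+\infty$ with $y/t$ generic. Every root has a Puiseux expansion in homogeneous functions of $(y,t)$ of decreasing degrees, and this can be differentiated term by term. Fix a direction $\mu$, and write $z=z_\mu$, $h=h(\mu)$ and $m=m_\mu$. The *cluster* of $\mu$ consists of the $m$ roots with $x+\psi_i=z+\varphi_i$ and $\deg\varphi_i<1$. Put

$$T=\partial_t+\mu M+h\partial_y,\qquad N=M+\frac{T}{2\mu},\qquad \ell_0=\partial_\mu z_\mu.$$

For these roots $q=T\varphi+\varphi_yM\varphi$. Also $T\ell_0=0$ and $M\ell_0=h'(\mu)$.

Let $\sigma=\max(1/3,\max_i\deg\varphi_i)$, and let $\phi_i$ be the part of $\varphi_i$ of degree $\sigma$. Put $\Theta=\prod_i(z+\phi_i)$. For the weights $\sigma,1,1$ of $z,y,t$, the leading part of $\xi$ is

$$\Theta\prod_{\nu\ne\mu}(z_\nu-z_\mu)^{m_\nu}.$$

So the coefficients of $\Theta$ are rational in $(y,t)$.

**Lemma 3.**

(a) *Any two roots differ by a function of degree at least $1/3$.*

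(b) *If $\sigma>1/3$, then $\sigma\le1/2$ and $\phi_i=c_i\ell_0^\sigma$ with constants $c_i$. Moreover, $\Theta$ is a polynomial with at least two distinct nonzero roots.*

(c) *If $\sigma=1/3$ and $m=1$, then $\Theta=z$. If $\sigma=1/3$ and $m\geq2$, then $\Theta$ is a polynomial in $z$ and one linear form $\ell(y,t)$, with $T\ell\ne0$, and*

$$(\mu D_z^4+(T\ell)D_zD_\ell)\Theta\cdot\Theta=0. \tag{A6}$$

*Its roots are simple for $\ell\ne0$. If $\ell_y\neq0$ and $\phi_i\ne0$, then $(G-h)/(p-\mu)\to N\ell/\ell_y$ on the root $\psi_i$.*

*Proof.* (a) Suppose that $\psi$ and another root differ by a function of degree less than $\alpha$, where $0<\alpha<1/3$. Put $x+\psi=t^\alpha Z$. The leading part of $\xi$ then has degree at least two in $Z$. Eq. (4) reads

$$pt^{-4\alpha}(w_{ZZZZ}+6w_{ZZ}^2)+qt^{-2\alpha}w_{ZZ}=O(t^{-1-\alpha})=o(t^{-4\alpha}).$$

Its leading part contradicts (F1).

(b) By (a), the right side of (A2) has degree at most $-2/3$. Hence $T\phi_i=0$, and $\phi_i=c_i\ell_0^\sigma$.

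Sum (A3) over the roots that share a given $c_i\ne0$. Their mutual terms cancel, so the right side has degree at most $-3\sigma$. The left side has degree exactly $\sigma-2$, since $h'(\mu)\ne0$. Thus $\sigma\le1/2$.

The coefficients of $\Theta$ are rational and are multiples of nonnegative powers of $\ell_0$, so they are polynomials. The set of $c_i$ is invariant under multiplication by $e^{2\pi i\sigma}\ne1$.

(c) If $m=1$, then $\phi_1$ is rational of degree $1/3$, so it vanishes. Let $m\ge2$. The $\phi_i$ are distinct by (a), and (A2) gives $T\phi_i=12\mu\sum_{j\neq i}(\phi_j-\phi_i)^{-2}$. So the parts of degree $-2/3$ of $p-\mu$ and $G-h$ are $\partial_y\phi_i$ and $N\phi_i$.

By (A4), these two homogeneous functions have zero Jacobian. By Euler's identity they are linearly dependent. The fields $N$ and $\partial_y$ are independent, because $1+3\beta\mu\neq0$. Hence $\phi_i^3$ is a linear form, and

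$$\Theta=z^{m_0}\prod_j(z^3+\ell_j),\qquad m_0\le1.$$

The leading part of Eq. (4) is $(\mu D_z^4+D_zD_T)\Theta\cdot\Theta=0$. If two forms $\ell_j$ were not proportional, at least two factors would vanish at a point with $z\neq0$. The lowest Taylor term $P$ of $\Theta$ at that point would satisfy $D_z^4P\cdot P=0$ and $\deg_zP\ge2$, contrary to (F1). So all $\ell_j$ are multiples of one form $\ell$. Finally, $T\ell\ne0$ by (F1), and the remaining claims follow. ∎

## Appendix B. Travelling wave or KP solution

Fix two distinct directions $\mu_1,\mu_2$, and use the coordinates $z_1=z_{\mu_1}$, $z_2=z_{\mu_2}$ and $t$. The bilinear operator becomes

$$(D_1+D_2)^3(\mu_1D_1+\mu_2D_2)-C(\mu_1-\mu_2)^2D_1D_2+\sum_{i=1}^2(1+\beta\mu_i)D_iD_t, \tag{B1}$$

where

$$C=\frac{h(\mu_1)-h(\mu_2)}{\mu_1-\mu_2}=\frac{\delta}{(1+\beta\mu_1)(1+\beta\mu_2)}.$$

The polynomial $z_1z_2+B$ is a solution exactly when

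$$B=\frac{6(\mu_1+\mu_2)}{C(\mu_1-\mu_2)^2}.$$

On its zero set, put $d=z_1+z_2$. Then

$$g=h(\mu_1)+C(p-\mu_1),\qquad G=g+\frac6{d^2},\qquad (p-\mu_1)(p-\mu_2)=\frac{B(\mu_1-\mu_2)^2}{d^2}.$$

So each component of the zero set is mapped by $(p,G)$ onto an infinite subset of the curve

$$\Pi(\mu_1,\mu_2):\quad(\mu_1+\mu_2)\big(G-h(\mu_1)\big)=C(p^2-\mu_1^2). \tag{B2}$$

This is a parabola, or two vertical lines if $\mu_1+\mu_2=0$. We say that an irreducible factor $f$ *belongs to* $\Pi$ if $\Gamma_f$ is a component of $\Pi$.

A *centre* is a pair $(e_1(t),e_2(t))$ of convergent Puiseux series of size $O(t^{1/2})$ as $t\to+\infty$. For a polynomial $P$ and rational numbers $\alpha_1,\alpha_2\ge0$, let $[P]_{\alpha_1,\alpha_2}(Z_1,Z_2)$ be the leading coefficient in $t$ of

$$P(e_1+t^{\alpha_1}Z_1,\ e_2+t^{\alpha_2}Z_2,\ t),$$

taken up to a nonzero constant factor. This operation is multiplicative. A small increase of $\alpha_i$ selects the highest term in $Z_i$, and a small decrease selects the lowest.

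**Lemma 4.** *Let $\alpha_1,\alpha_2\le1/2$. For the zero centre, it is enough that $\alpha_1,\alpha_2<1$.*

(a) *In the sector $\alpha_1<3\alpha_2$, $\alpha_2<3\alpha_1$, every factor $P$ of $\xi$ has $[P]=P_1(Z_1)P_2(Z_2)$, where $P_i$ depends only on $\alpha_i$. The order of $P_i$ at $0$ is at least its degree for any smaller $\alpha_i$.*

(b) *If $\alpha_2=3\alpha_1>0$, then $[\xi]$ is annihilated by the bilinear operator $\mu_1D_1^4-C(\mu_1-\mu_2)^2D_1D_2$. If $\alpha_1=\alpha_2=0$, then $[\xi]$ is a time-independent solution of (B1).*

(c) *At the zero centre and $\alpha_1=\sigma$, the factor $P_1$ of $[\xi]$ is the polynomial $\Theta$ of $\mu_1$, evaluated at the point $t=1$ of the line $z_1=z_2=0$. The same holds for each factor of $\xi$ and its share of the roots of $\Theta$.*

*Proof.* Let $\alpha_1\le\alpha_2$. After rescaling, the second term of (B1) has size $t^{-\alpha_1-\alpha_2}$, and the quartic term has size $t^{-4\alpha_1}$. The last term is $O(t^{-1-\alpha_1}+t^{-1/2-2\alpha_1})$, where the second summand is absent for the zero centre. So the last term is negligible in all the stated cases. This proves (b).

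Inside the sector we get $D_1D_2[\xi]\cdot[\xi]=0$. Hence $[\xi]$ is a product, and so are its factors. The rule for small changes of $\alpha_i$ gives the rest of (a).

For (c), start from $[\xi]_{\sigma,1}$, which is $\Theta$ times $Z_2^{m_{\mu_2}}$ times factors that do not vanish at $Z_2=0$. Decrease $\alpha_2$ and apply (a). ∎

**Lemma 5.** *Suppose that $[\xi]_{\rho,\rho}$, with $0<\rho\le1/2$, is a product of two nonconstant square-free polynomials $P_1(Z_1)$ and $P_2(Z_2)$. Near each point where $P_1=P_2=0$ there is a centre with $[\xi]_{0,0}=Z_1Z_2+B$. Every irreducible factor $f$ with nonconstant $[f]_{\rho,\rho}$ belongs to $\Pi(\mu_1,\mu_2)$.*

*Proof.* Such a point is a nondegenerate critical point of $[\xi]_{\rho,\rho}$. Take the nearby critical point of $\xi$ as the centre. There are then no linear terms. For $\alpha<\rho$, the term $Z_1Z_2$ dominates every other nonconstant term.

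The constant term cannot become comparable to it at any $\alpha>0$, because $Z_1Z_2+\text{const}$ is not a product when the constant is nonzero. Hence $[\xi]_{\alpha,\alpha}=Z_1Z_2$ for $0<\alpha<\rho$, and $[\xi]_{0,0}=Z_1Z_2+B$ by Lemma 4(b).

Choose the point on the zero set of $[f]_{\rho,\rho}$. Then $[f]_{\alpha,\alpha}$ is a fixed nonconstant monomial for $0<\alpha<\rho$, so $[f]_{0,0}$ is nonconstant. The velocity of the centre tends to zero, so the normalized translates of $\xi$ converge to $Z_1Z_2+B$ with all derivatives. At a simple root, $p$ and $G$ are continuous functions of these derivatives. Thus $\Gamma_f$ contains infinitely many points of $\Pi$, and it is a component of $\Pi$. ∎

Now let $\mu_1=\mu$ and $\mu_2=\bar\mu$. Let $\xi^*$ be the product of the irreducible factors that belong to $\Pi(\mu,\bar\mu)$. Call a centre *real* if $e_2=\bar e_1$.

**Lemma 6.** *At a real centre, let $[\xi]_{\rho,\rho}=P(Z_1)\bar P(Z_2)$ with $0<\rho\le1/2$. Let $r\ne r'$ be roots of $P$. Then the $Z_1$-factor of $[\xi^*]_{\rho,\rho}$ has at least two zeros in $\{r,r'\}$, counted with multiplicity.*

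*Proof.* Let $d,d'$ be the multiplicities of $r,r'$. We use induction on $d+d'$.

By the implicit function theorem, there is a real centre $(e,\bar e)$ near $(r,\bar r)$ at which the Taylor coefficients of $Z_1^{d-1}Z_2^d$ and $Z_1^dZ_2^{d-1}$ vanish. There $[\xi]_{\alpha,\alpha}=(Z_1Z_2)^d$ for $\alpha$ just below $\rho$.

Suppose that this first fails at some $\alpha>0$. At that value the $Z_1$-factor has degree $d$, has no term $Z_1^{d-1}$, and differs from $Z_1^d$. So it has two distinct roots. The induction hypothesis and Lemma 4(a) then give a zero of multiplicity at least two at $r$.

We may therefore assume that $[\xi]_{\alpha,\alpha}=(Z_1Z_2)^d$ for all $0<\alpha<\rho$. We make the same assumption at the centre $(e',\bar e')$ attached to $r'$.

At $(e,\bar e)$, consider $[\xi]_{\rho/3,\rho}$. By Lemma 4(a), its highest term in $Z_1$ is $Z_1^d\bar P(Z_2+\bar r)$, and its lowest term in $Z_2$ is a multiple of $Z_1^dZ_2^d$. So it equals $\bar P(Z_2+\bar r)\,\vartheta(Z_1,Z_2)$, where $\vartheta$ is monic in $Z_1$ and $\vartheta(Z_1,0)=Z_1^d$. By Lemma 4(b) and (F2), the polynomial $\vartheta(Z_1,\bar r'-\bar r)$ has $d$ simple roots.

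Move to the centre $(e,\bar e')$, which shifts $Z_2$ by $\bar r'-\bar r$. By Lemma 4(a), the $Z_1$-factor of $[\xi]_{\rho/3,\rho/3}$ is now this square-free polynomial. Symmetrically, the $Z_2$-factor is square-free of degree $d'$. Lemma 5 shows that $[\xi^*]=[\xi]$ there. Hence $[\xi^*]_{\rho,\rho}$ has a zero of multiplicity $d$ at $r$. Exchanging $r$ and $r'$ completes the proof. ∎

**Proposition 7.** *A lump has exactly two directions $\mu,\bar\mu$, and $\sigma=1/3$. If it is not a travelling wave, then $m_\mu\ge2$ and $\delta\operatorname{Re}\mu<0$, and Eq. (7) holds with the constants (10).*

*Proof.* Suppose that a root of $\xi^*$ in the cluster of $\mu$ has $p\not\equiv\mu$ and $(G-h)/(p-\mu)\to\varsigma$. Then (B2) gives

$$(\mu+\bar\mu)\varsigma=2\mu C. \tag{B3}$$

*Step 1: $\sigma=1/3$ for every direction.* Suppose $\sigma>1/3$. The form $\ell_0$ does not vanish on the line $z_\mu=z_{\bar\mu}=0$. So Lemmas 3(b), 4(c) and 6 give a root of $\xi^*$ with $c_i\ne0$. By Lemma 3(a), on this root $\varsigma=h'(\mu)=\delta/(1+\beta\mu)^2$. Then (B3) reduces to $(\bar\mu-\mu)\Lambda=0$, which is false.

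*Step 2: there are only two directions.* Call a direction $\nu\ne\mu$ *open for* $\mu$ if $m_\mu=1$, or if the form $\ell$ of $\mu$ does not vanish on the line $z_\mu=z_\nu=0$. These lines have distinct projections to the $(y,t)$-plane, so at most one direction is not open for $\mu$. If $\mu$ and $\nu$ are open for each other, Lemmas 3(c), 4(c) and 5 show that every irreducible factor having either direction belongs to $\Pi(\mu,\nu)$.

Suppose that $\mu,\bar\mu,\nu,\bar\nu$ are four distinct directions.

First, assume that $\bar\mu$ is open for $\mu$. Then $\xi^*$ contains both of their clusters. It has no other direction. Indeed, a direction $p$ of $\xi^*$ satisfies (B2) with $G=h(p)$, and this is a real equation of degree at most three with roots $\mu,\bar\mu$.

We may assume that $\nu$ is open for $\mu$. Let $y_0$ be the value of $y/t$ on the line $z_\mu=z_\nu=0$. The leading part $(z_{\bar\mu}-z_\mu)^{m_\mu}\Theta$ of $\xi^*$ has simple roots at $y/t=y_0$. So a root $\psi$ in the cluster of $\mu$ has an expansion whose coefficients are holomorphic at $y_0$. The same is true of the parts of the sums in (A1) and (A2) taken over the roots of $\xi^*$. This is because they are expressed through second derivatives of $\ln(\xi^*/(x+\psi))$ at $x=-\psi$.

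If $\mu+\bar\mu\ne0$, then $G$ is a polynomial in $p$. So the rest of the sum in (A1) also has coefficients holomorphic at $y_0$. But its leading term is

$$\sum_{\nu'\ne\mu,\bar\mu}m_{\nu'}(z_{\nu'}-z_\mu)^{-2},$$

which has a double pole there. If $\mu+\bar\mu=0$, then $\mu+\nu\ne0$, and (A2) gives the same contradiction.

It remains to assume that $\bar\mu$ is not open for $\mu$ and $\bar\nu$ is not open for $\nu$. All the mixed pairs are then open for each other. A factor with direction $\mu$ belongs to both $\Pi(\mu,\nu)$ and $\Pi(\mu,\bar\nu)$. At most one of these curves is degenerate, so they are the same parabola. Comparing leading coefficients gives $1+\beta(\mu+\nu+\bar\nu)=0$, which is impossible for non-real $\mu$.

*Step 3: if $\xi$ is not a travelling wave, then $\xi=\xi^*$.* The top-degree part is now $(z_1z_2)^m$. A constant real translation removes the terms $z_1^{m-1}z_2^m$ and $z_1^mz_2^{m-1}$.

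At the zero centre, $[\xi]_{\alpha,\alpha}=(Z_1Z_2)^m$ for $1/3<\alpha<1$. This fails for small $\alpha>0$, because some coefficient of $\xi$ is a nonconstant polynomial in $t$. At the largest value where it fails, the $Z_1$-factor has two distinct roots. By Lemma 6, $\xi^*$ has at least two roots in the cluster of $\mu$. So $m\ge2$, and one of these roots has $\phi_i\ne0$.

If $\bar\mu$ were not open for $\mu$, we could take $\ell=z_2-z_1$. For this form,

$$\ell_y=\bar\mu-\mu,\qquad M\ell=C\ell_y,\qquad T\ell=-C\ell_y^2,\qquad \frac{N\ell}{\ell_y}=C\,\frac{3\mu-\bar\mu}{2\mu}. \tag{B4}$$

Lemma 3(c) and (B3) would then give $(\mu-\bar\mu)^2=0$. Hence $\bar\mu$ is open for $\mu$, and $\xi=\xi^*$.

*Step 4: the KP equation.* If $\mu+\bar\mu=0$, then $p$ is constant on each irreducible factor. That factor is a polynomial in $x+py$ and $t$, so it has real zeros at every time, contrary to $\xi>0$. Thus $\mu+\bar\mu\ne0$, and (B2) says that $G=\gamma p^2+\lambda$ on every root.

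By (A5), $\gamma p_y=3v_1$. The principal part of the left side of Eq. (7) at a root is

$$2(G-\gamma p^2-\lambda)s^{-2}+2(\gamma p_y-3v_1)s^{-1}=0.$$

The left side also decays as $x\to\infty$, so Eq. (7) holds.

Finally, fix a time at which $\xi>0$. For real $y$, write the $m$ roots in the upper half-plane as $\psi_j=ir_j$, with $\operatorname{Re}r_j>0$. Put $R(y)=\sum\operatorname{Re}r_j>0$. Summing $\gamma p_y=12\sum d_j^{-3}$ over these roots gives

$$\gamma R''=-12\sum_{j,l}(r_j+\bar r_l)^{-3}=-6\int_0^\infty\tau^2\Big|\sum_je^{-r_j\tau}\Big|^2d\tau<0.$$

A positive function on $\mathbb R$ cannot be strictly concave. So $\gamma<0$, which means that $\delta\operatorname{Re}\mu<0$. ∎

## Appendix C. The free parameters

The first assertion below is the theorem of Airault, McKean and Moser [14]. We use the trivial-monodromy argument of [18] and extend it to first-order deformations.

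**Lemma 8.** *Let $\Theta=z^m+\cdots$ be as in (A6). Then $m=n(n+1)/2$ for some integer $n$. Suppose that $\eta=z^{m-j}+\cdots$, with $j\ge1$, is a weighted homogeneous polynomial solution of the linearization of (A6) at $\Theta$. Then $j\in\{1,3,\dots,2n-1\}$.*

*Proof.* Work modulo $\iota^2$, with $v=2\partial_z^2\ln(\Theta+\iota\eta)$. For the first assertion take $\eta=0$. When $\ell\ne0$ the roots are simple, and (A6) gives $v=-2s^{-2}+v_0+O(s^2)$ at each root. Define

$$R_0=1,\qquad 2R_{i+1}'=-R_i''-vR_i,\qquad R_{i+1}(\infty)=0,$$

where the prime is now $\partial_z$.

Suppose that $R_i=r_{-1}s^{-1}+r_0+r_1s+\cdots$ at a root, with $r_{-1}v_0=2r_1$. Then $2R_{i+1}'=2r_0s^{-2}-r_0v_0+O(s)$, so $R_{i+1}$ has the same property. Thus every $R_i$ is rational with at most simple poles. Since $R_i=O(z^{-i})$ at infinity, $R_i=0$ for $i>m$.

The Laurent coefficients of $R_i$ at infinity are polynomials in $\ell$, so the sequence also terminates at $\ell=0$. There

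$$v=-2mz^{-2}+2\iota\,j(j+1)z^{-j-2},$$

and $\Psi_0+\iota\Psi_1=e^z\sum R_i$ is a solution of $\Psi''+v\Psi=\Psi$ that is meromorphic at $0$. The indicial equation for $\Psi_0$ gives $2m=n(n+1)$. Moreover,

$$(\Psi_0\Psi_1'-\Psi_0'\Psi_1)'=-2j(j+1)z^{-j-2}\Psi_0^2.$$

So the coefficient of $z^{j+1}$ in $\Psi_0^2$ vanishes.

Put $\nu=n+\tfrac12$. Then $\Psi_0$ is a multiple of $\sqrt z\,(I_\nu+I_{-\nu})$, where $I_{\pm\nu}$ are modified Bessel functions. The product $\Psi_0(z)\Psi_0(-z)$ is proportional to $z(I_{-\nu}^2-I_\nu^2)$ and has no positive powers of $z$. So the positive powers of $\Psi_0^2$ are those of a multiple of $z(I_\nu^2+I_\nu I_{-\nu})$.

The series $zI_\nu^2$ contains exactly the even powers from $z^{2n+2}$ on. By [19, (10.31.3)],

$$zI_\nu I_{-\nu}=z\sum_{i\ge0}\frac{(2i)!\,(z/2)^{2i}}{(i!)^2\,\Gamma(i+\nu+1)\Gamma(i-\nu+1)},$$

which contains every positive odd power. Hence $j+1$ is even and at most $2n$. ∎

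**Lemma 9.** *Let $\xi\ne\tilde\xi$ be lumps with top-degree part $(z_1z_2)^m$, where $z_1=z_\mu$, $z_2=\bar z_\mu$ and $m=n(n+1)/2\ge2$. Suppose that both satisfy Eq. (7) with the constants (10). Give $z_1,z_2,t$ the weights $1,3,3$. Then $\xi-\tilde\xi$ has weight $4m-j$ with $j\in\{1,3,\dots,2n-1\}$, and it contains the monomial $z_1^{m-j}z_2^m$.*

*Proof.* At leading order, $z_2$ is identified with the form $z_2-z_1$ in $(y,t)$. With $z=z_1$, the leading parts of Eqs. (4) and (7) are

$$\mu(w_{zzzz}+6w_{zz}^2)+Tw_z=0,\qquad w_{zzzz}+6w_{zz}^2-2(M-2\gamma\mu\partial_y)w_z=0.$$

Together they give $Vw_z=0$, where $V=N-2\gamma\mu\partial_y\ne0$. Thus $V\ell=0$, which fixes $\ell$ up to a factor. By (F2), $\xi$ and $\tilde\xi$ have the same leading part $z_2^m\Theta$. So the leading part $\hat\eta$ of $\xi-\tilde\xi$ has weight $4m-j$ with $j\ge1$.

By reality, $\xi-\tilde\xi$ also has weight $4m-j$ for the weights $3,1,3$. A monomial of $\hat\eta$ of degree at least $m$ in $z_1$ would have degree less than $m$ in $z_2$, and it would exceed this bound. Hence $\hat\eta/(z_2^m\Theta)$ tends to zero as $z_1\to\infty$.

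This quotient satisfies the linearizations of both leading equations, so it is killed by $V$. By (B4), $Vz_2\ne0$. Therefore $\eta=\hat\eta/z_2^m$ has no pole at $z_2=0$, and it is a polynomial in $z_1$ and $\ell$. It solves the linearization of (A6), so $\eta(z_1,0)\neq0$ by (F2). Thus $\eta$ contains $z_1^{m-j}$, and Lemma 8 applies. ∎
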